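\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Om}{\Omega}\newcommand{\G}{\Gamma}\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}\newcommand{\om}{\omega}\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}\newcommand{\ep}{\varepsilon}\newcommand{\al}{\alpha}
\newcommand{\ls}{\lesssim}\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}\newcommand{\fr}{\mathfrak r}
\newcommand{\fM}{\mathfrak M}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cV}{\mathcal V}\newcommand{\cT}{\mathcal T}\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}\newcommand{\tH}{\tilde H^{1/2}}
\newcommand{\dv}{\operatorname{div}}\newcommand{\curl}{\operatorname{curl}}
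\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ef}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\smallskip\noindent Step #1}

\begin{document}
\title{Water waves with surface tension in a corner domain: a priori estimates
with unconstrained contact angle and bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an a priori estimate for two-dimensional capillary-gravity water waves
on a beach, with a moving contact point. The contact angle is arbitrary in
$(0,\pi)$, the vorticity is only bounded and square integrable, and the estimate
closes with the free surface in $H^{5/2}$ and its normal velocity in $H^1$. The
proof combines an energy identity in the arclength frame, a Morawetz estimate at
the contact point, and the absence of three-wave resonances away from it.
\end{abstract}

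\tableofcontents

\section{Introduction}

This paper deals with an ideal fluid on a two-dimensional beach. At time $t$ the
fluid fills an unbounded domain $\Om_t$ of finite depth. Its boundary consists of
a free surface $\G_t$, whose height at infinity is $0$, and part of a fixed smooth
bottom $\G_b$, which is horizontal far away. The two curves meet at a single point
$X_c$, at the contact angle $\om(t)$. Near $X_c$ the bottom is straight, with unit
tangent $\tau_b$ pointing into the wetted part. The surface need not be a graph.

At the contact point we impose the law of W.~Ren and W.~E \cite{RE}. With
$v_c=-v\cdot\tau_b|_{X_c}$, the velocity $v$ and the pressure $P$ solve
\[
\mbox{(WW)}\qquad\left\{\begin{array}{ll}
\pa_tv+v\cdot\na v=-\na P-ge_2,\quad \dv v=0&\hbox{in }\Om_t,\\
P=\sigma\kappa,\quad \pa_t+v\cdot\na\hbox{ is tangent to }\G_t&\hbox{on }\G_t,\\
v\cdot n_b=0&\hbox{on }\G_b,\\
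\beta_cv_c=\sigma(\cos\om_s-\cos\om)&\hbox{at }X_c.
\end{array}\right.
\]
Here $\kappa$ is the curvature, $\sigma>0$ the surface tension, $\beta_c>0$ the
friction coefficient and $\om_s$ Young's angle. We do not assume $\curl v=0$.

\medskip
We first recall the situation for smooth domains. Local well-posedness goes back,
for general data, to S.~Wu \cite{Wu} and D.~Lannes \cite{La}. With surface tension
it was studied by D.~Ambrose \cite{Am} and by T.~Alazard, N.~Burq and C.~Zuily
\cite{ABZ}. Rotational flows were treated by D.~Coutand and S.~Shkoller \cite{CS}
and by J.~Shatah and C.~Zeng \cite{SZ}.

For domains with corners and no surface tension, see R.~Kinsey and S.~Wu
\cite{KW}, T.~de Poyferr\'e \cite{dP} and M.~Ming \cite{Mi}. The study of (WW) was
started by M.~Ming and C.~Wang \cite{MW1}. They proved an a priori estimate on the
beach for irrotational flows with $(\G_t,v)\in H^4\times H^3$ and $\om<\pi/6$. In a
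bounded container they then obtained local well-posedness, first for $\om<\pi/16$
\cite{MW2} and later for all acute angles \cite{MW3}. Recently J.~Huang, S.~Li and
C.~Wang \cite{HLW} treated compressible flows with acute angles and vorticity in
$H^2$, and noted that their argument covers incompressible rotational flows. In
these results on (WW) the surface is at least $H^4$ and the velocity is Lipschitz.

\medskip
The Lipschitz bound fails at an obtuse angle. Near the corner the velocity
contains a term of size $r^{\pi/\om-1}$, and particles can reach the corner in
finite time, even in a fixed domain \cite{LZ}. One therefore cannot expect to
propagate derivatives of the vorticity. We use only its conserved norms, and we
lower the regularity of the surface accordingly.

Let $Z(t,s)$, $s\ge0$, be the arclength parametrization of $\G_t$ starting at
$X_c$. Let $\theta$ be its tangent angle and $n$ the outward normal. The energy and
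the dissipation are
\begin{gather*}
E(t)=\|\theta\|^2_{H^{3/2}}+\|\im Z\|^2_{L^2}+\|v\cdot n\|^2_{H^1(\G_t)}
+\|v\|^2_{L^2(\Om_t)}+\|\curl v\|^2_{L^2\cap L^\infty(\Om_t)},\\
F(t)=|dv_c/dt|^2 .
\end{gather*}
The first two terms of $E$ measure $\G_t$ in $H^{5/2}$. We call $\Om_t$
\emph{$c_0$-admissible} if the following hold.
\begin{itemize}
\item[-] It is the image of $(0,\infty)\times(-1,0)$ under a map with bi-Lipschitz
constant $1/c_0$, which sends the upper side onto $\G_t$ and the rest of the
boundary into $\G_b$.
\item[-] $c_0\le\om\le\pi-c_0$, and $\G_b$ is straight within distance $c_0$ of $X_c$.
\end{itemize}
A solution on $[0,T]$ is called \emph{regular} if its domains are admissible for
some constant, $E$ is bounded, and
\begin{equation}\label{reg}
\theta\in W^{1,\infty}_tH^{3/2}\cap W^{2,\infty}_tL^2,\qquad
\int_0^sv\cdot n\,ds'\in W^{2,\infty}_t\tH .
\end{equation}

\begin{theorem}\label{main}
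Let $c_0,M_0>0$. There are $T_0,C_0>0$, depending only on $c_0$, $M_0$, $\sigma$,
$\beta_c$, $g$ and $\G_b$, with the following property. If a regular solution of
{\rm(WW)} on $[0,T]$, $T\le T_0$, has $\Om_0$ $c_0$-admissible and $E(0)\le M_0$,
then $\Om_t$ is $c_0/2$-admissible for $t\le T$, and
\[
\sup_{0\le t\le T}E(t)+\int_0^TF(t)\,dt\le C_0 .
\]
\end{theorem}

\begin{rmk}
Compared with the main theorem of \cite{MW1}, the range of angles is $(0,\pi)$
instead of $(0,\pi/6)$, and any vorticity in $L^2\cap L^\infty$ is allowed.
Moreover, the time and the bound depend on $3/2$ fewer derivatives of the surface.
The last two improvements hold also relative to the acute-angle estimates of
\cite{MW3,HLW}, which are set in a bounded container.
\end{rmk}

\begin{rmk}
Condition \eqref{reg} only serves to justify one differentiation in time, and its
norms do not enter the estimate. It concerns the free surface alone, where it has
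the strength of the $H^4\times H^3$ setting of \cite{MW1}. It asks nothing of
$\na v$ or $\na\curl v$.
\end{rmk}

\begin{rmk}
Like the theorem of \cite{MW1}, this is an a priori estimate. We do not prove
existence or uniqueness in the class $E<\infty$. Uniqueness for bounded vorticity
at an obtuse corner is delicate already for fixed domains \cite{AN}. We also do not
claim that $H^{5/2}$ is optimal.
\end{rmk}

The proof differentiates (WW) once in time. Time derivatives were used at contact
points in \cite{GT,MW3}, and the arclength frame comes from \cite{HLS,Am}. In this
frame the vorticity and the corner singularity of $v$ produce only bounded terms.
One cubic term remains, and it loses half a derivative. Away from the corner it
oscillates, because capillary waves in one dimension have no nontrivial three-wave
resonances. This fact underlies the normal forms of \cite{IT}; we use it through a
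decomposition by modulation in the manner of \cite{Bo}. At the corner the
oscillation is lost, and we show instead that waves spend little time there. For
this we adapt the multiplier method, developed for water waves with surface tension
in \cite{Al,AIT}.

\medskip
\noindent{\bf Organization of this paper.} Section 2 fixes the notations, and
Section 3 sets up the geometry. Section 4 contains the elliptic estimates. The
energy identity is derived in Section 5 and the Morawetz estimate in Section 6. In
Section 7 we bound the cubic term and prove Theorem \ref{main}.

\section{Notations}

- We identify $\R^2$ with $\mathbb C$ and write $a\times b=(ia)\cdot b$.\\
- $\tau=Z_s=e^{i\theta}$, $n=i\tau$ and $\kappa=-\theta_s$. The contact point is $X_c=x(t)\tau_b$.\\
- $\varpi=\curl v$, and $\Pi=P+g\im z$. Thus $\Pi=-\sigma\theta_s+g\im Z$ on $\G_t$.\\
- $r$ is the distance to $X_c$, and $D_\de=\Om_t\cap\{r<\de\}$. The distance to $\G_t$,
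and the comparable coordinate in \eqref{chart}, are both denoted by $d$.\\
- $\cV=\{\eta\in H^1(\Om_t):\eta|_{\G_b}=0\}$. Its trace space on $\G_t$ is $\tH$, the
functions on $\R_+$ whose extension by zero is in $H^{1/2}(\R)$.\\
- $S_G=\na G+(\na G)^*-(\dv G)I$ for a vector field $G$.\\
- $P_k$, $k=1,2,4,\dots$, are the Littlewood--Paley projections in $s$, and $\tilde P_k$
are enlarged ones. $\mathbb P_-$ is the projection on negative frequencies.\\
- Until Section 7.2 we assume, for some $M\ge M_0$, that
\begin{equation}\label{boot}
\sup_{[0,T]}E+\int_0^TF\,dt\le M,\qquad T\le1\hbox{ is small in terms of }M .
\end{equation}
Constants in $\ls$ and $O(\cdot)$ may depend on $M$, $c_0$ and the physical
parameters. The letter $c$ denotes small positive numbers which may change from
line to line.\\
- $\dd=1+|x''|$, so that $\|\dd\|_{L^2(0,T)}\ls1$.

\section{Geometry of the moving domain}

\subsection{The arclength frame}
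Put $\rho=\theta_t$, $Y=Z_t=b\tau+Vn$ and $y=Z_{tt}$. Then $V=v\cdot n$. We also put
$U=v\cdot\tau$ and $W=U-b$. From $Y_s=\rho n$ we get
\begin{equation}\label{frame}
\begin{gathered}
V_s=\rho-b\theta_s,\quad b_s=V\theta_s,\quad V_t=y\cdot n-\rho b,\quad b_t=y\cdot\tau+\rho V,\\
(y\cdot n)_s=\rho_t-\theta_s\,y\cdot\tau,\qquad (y\cdot\tau)_s=\theta_s\,y\cdot n-\rho^2 .
\end{gathered}
\end{equation}
At $s=0$ we have $Y=x'\tau_b$, $y=x''\tau_b$, $\rho=\om'$ and
$\tau_b\cdot n=-\sin\om$. The contact law gives $|x'|\le2\sigma/\beta_c$ and
$\beta_cx''=-\sigma\om'\sin\om$. Hence
\begin{equation}\label{diss}
\sigma\rho\,(y\cdot n)|_{s=0}=\beta_cF .
\end{equation}
By \eqref{frame}, $\|Y\|_{L^\infty}+\|\rho\|_{L^2}\ls1$. Interpolation with
$H^{3/2}$ then gives $\|\theta(t)-\theta(t')\|_{L^\infty}\ls|t-t'|^{2/3}$.

\subsection{An almost conformal chart}
Fix a complex $\vartheta\in C_c^\infty(0,1)$ with $\int u^l\vartheta\,du=(-i)^l$ for
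$l=0,1,2$, and set
\begin{equation}\label{chart}
\fM f(s,d)=\int\vartheta(u)f(s+du)\,du,\qquad\Phi=\fM Z(t).
\end{equation}
For small $c_1$, $\Phi$ is a bi-Lipschitz chart from
$\cC=\{0\le d\le c_1\min(s,1)\}$ to a part of $\Om_t$ adjacent to $\G_t$.

The function $\Phi_d+i\Phi_s$ is an average of $\tau$ against $(u+i)\vartheta$, whose
first two moments vanish. Since $\tau_s\in H^{1/2}\subset B^0_{\infty,\infty}$, this
function is $O(d)$ and has bounded gradient. Averaging at scale $d$ maps $L^2(ds)$
into $L^4(ds\,dd)$, and $\tau_s\in L^2\cap L^4$. So the Laplace equation becomes
$\dv(a_\Phi\na u)=0$ in the chart, with
\begin{equation}\label{aphi}
|a_\Phi-I|\ls d,\qquad|\na a_\Phi|\ls1,\qquad|\na^2\Phi|\ls d^{-1/4},\qquad
\|\na^2\Phi\|_{L^4}\ls1 .
\end{equation}

\subsection{Extension of the frame}
Let $\varphi_c$ be a cut-off equal to $1$ near $X_c(0)$ and supported where the bottom
is straight. Let $\varphi_\cC$ be a cut-off to $\cC$, equal to $1$ near $d=0$, with
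$|\na\varphi_\cC|\ls1/\min(s,1)$. Using the chart at $t=0$, define on $\Om_0$
\[
\Psi(t)=\mathrm{id}+f(0)\varphi_c+\varphi_\cC\,\fM\big(f-f(0)\varphi_c\big),\qquad
f=Z(t,\cdot)-Z(0,\cdot).
\]
The cut-offs depend only on $c_0$ and $M_0$. We have
\begin{equation}\label{hold}
\|\na\Psi(t)-\na\Psi(t')\|_{L^\infty}\ls|t-t'|^{2/3}.
\end{equation}
For small $T$, therefore, $\Psi(t)$ is a bi-Lipschitz map of $\Om_0$ onto $\Om_t$, and
$\Om_t$ is $c_0/2$-admissible.

We extend $Y$ and $y$ to the fluid by $Y=\Psi_t$ and $y=\Psi_{tt}$. Both are tangent
to $\G_b$. If $\rho^*$ is the maximal function of $\rho$, Hardy's inequality and the
mapping property above give
\begin{equation}\label{naY}
|\na Y|\ls1+\rho^*(s)1_\cC,\qquad\|\na Y\|_{L^4+L^\infty}\ls1 .
\end{equation}
From now on, time derivatives of functions on $\Om_t$ are taken after pulling back
by $\Psi$. With $R=v-Y$, Euler's equation reads
\begin{equation}\label{euler}
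v_t+R\cdot\na v+\na\Pi=0 .
\end{equation}
The field $R$ is tangent to $\pa\Om_t$, and $R=W\tau$ on $\G_t$.

\section{Elliptic estimates in the corner domain}

Fix $p>2$ such that $\al=1-2/p$ satisfies $\al<1/8$ and $1+2\al<\pi/(\pi-c_0/2)$. Let
$r_0$ be any sufficiently small fixed radius. Write $v=i\na\psi$ with $\psi\in\cV$.
Then $\Delta\psi=\varpi$, and on $\G_t$ we have $\psi_s=V$ and $\pa_n\psi=-U$.

\begin{lemma}\label{ell}
{\rm(i)} If $u\in\cV$, $\Delta u=\dv G$ and $u|_{\G_t}=f\in H^1_0(\R_+)$, then
\[
\|\na u\|_{L^2\cap L^4}\ls\|G\|_{L^2\cap L^4}+\|f\|_{H^1}.
\]
If $f=0$, the exponent $4$ may be replaced by any finite exponent above $2$. If $G=0$
and $L\le r_0$, then
\begin{equation}\label{loc4}
\|\na u\|^2_{L^4(D_L)}\ls L^{-1}\|\na u\|^2_{L^2(D_{2L})}+\|f_s\|^2_{L^2(0,4L)} .
\end{equation}
{\rm(ii)} $\|v\|_{H^1\cap W^{1,p}}\ls\|v\|_{L^2}+\|V\|_{H^{5/6}}+\|\varpi\|_{L^2\cap L^\infty}$.

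The constants depend on $\G_t$ only through $c_0$ and $\|\theta\|_{H^{4/3}}$.
\end{lemma}

\pf Straighten the corner by a $W^{2,6}$ map and freeze the coefficients. In a sector
of opening $\om<\pi$, the Dirichlet problem has $W^{1,l}$ estimates for all
$1<l<\infty$ \cite{Fr}. It has $W^{2,p}$ estimates when $2-2/p<\pi/\om$
\cite[Chapter 4]{Gr}. The data are admissible because $H^1\subset W^{3/4,4}$ and
$H^{5/6}\subset W^{1-1/p,p}$ in one dimension. Away from the corner we sum the
classical local estimates and use Poincar\'e's inequality. The bound \eqref{loc4} is
the rescaled local form.
\ef

In particular $v$ is bounded in $C^\al$. At $X_c$ the fields $v$ and $Y$ have the same
components along $n$ and $n_b$, so they agree there. Thus
\begin{equation}\label{Rsmall}
|R|+|v-x'\tau_b|\ls r^\al .
\end{equation}
The vorticity is transported by a Sobolev field which is tangent to the boundary. So
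its $L^2$ and $L^\infty$ norms are conserved \cite{DL}, and for time-independent
$\eta\in H^1$
\begin{equation}\label{vort}
\langle\varpi_t,\eta\rangle:=\frac d{dt}\int_{\Om_t}\varpi\eta=\int_{\Om_t}\varpi R\cdot\na\eta .
\end{equation}

We also use Rellich's identity. If $G$ is tangent to $\G_b$, and $u=0$ or $\pa_nu=0$
on $\G_b$, then
\begin{equation}\label{rellich}
\frac12\int_{\Om_t}S_G\na u\cdot\na u=\int_{\G_t}\Big((G\cdot\na u)\pa_nu
-\frac12|\na u|^2G\cdot n\Big)-\int_{\Om_t}(G\cdot\na u)\Delta u .
\end{equation}

\begin{lemma}\label{weight}
Let $u$ be harmonic with $\na u\in L^2$, and let $u=0$ or $\pa_nu=0$ on $\G_b$. If
$\varrho>0$ and $|r\varrho'(r)|\le(1+2\al)\varrho(r)$, then
\[
\int_{D_{r_0}}\varrho(r)\Big(\frac{u^2}{r^2}+\frac dr|\na u|^2\Big)\ls
\int_0^{r_0}\varrho\,u^2\frac{ds}s+\varrho(r_0)\Big(\|\na u\|^2_{L^2}+\int_{r_0/2}^{r_0}u^2ds\Big).
\]
The last term can be omitted if $u=0$ on $\G_t$ for $s\ge r_0$.
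\end{lemma}

\pf Map $\Om_t$ conformally onto a sector of opening $\om$, sending $X_c$ to the
vertex and the far end to infinity. Both sides of the corner are $C^{1,1/2}$ arcs. So
after a dilation the map is bi-Lipschitz near $X_c$ \cite[Theorem 3.9]{Po}. The
constants are uniform, because the argument of its derivative is a bounded harmonic
function with uniformly H\"older boundary values near $X_c$.

Taking logarithms leads to the strip $\{(\mathsf x,\phi):0<\phi<\om\}$, where $\G_t$
is $\phi=0$. Continue $\varrho$ by $\varrho(r_0)r_0/r$ for $r>r_0$, and mollify it in
$\mathsf x=\log r$. In the Neumann case, the Poisson kernel is positive with Fourier
transform $\cosh((\om-\phi)\xi)/\cosh(\om\xi)$. In the Dirichlet case it is smaller.
So it is integrable against $e^{(1/2+\al)|\mathsf x|}$, uniformly in $\phi$, since
$1/2+\al<\pi/2\om$. Young's inequality gives
\[
\iint\varrho u^2\,d\mathsf x\,d\phi\ls\int\varrho\,u(\mathsf x,0)^2d\mathsf x .
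\]
Testing $\Delta u^2=2|\na u|^2$ with $\varrho\sin(\pi\phi/2\om)$ gives the same bound
for $\iint\varrho\,\phi|\na u|^2$. The part $r>r_0$ of the right side is controlled by
the last term in the statement, by the trace and Poincar\'e inequalities on unit
boxes.
\ef

\section{New formulation and the dissipation equation}

\subsection{The unknown $\chi$}
Write $A(u,\eta)=\int_{\Om_t}\na u\cdot\na\eta$. On $\Om_0$ this form has coefficients
which are smooth functions of $\na\Psi$. We denote by $A_G$, $A_{GG'}$, \dots\ its
derivatives with respect to $\Psi$ in the directions $G,G',\dots$. Thus
$A_G(u,\eta)=-\int S_G\na u\cdot\na\eta$, and the integrand of $A_{GG'}$ is
$O(|\na G||\na G'||\na u||\na\eta|)$.

For $\eta\in\cV$, Green's formula and the tangential part of \eqref{euler} give
\begin{equation}\label{green}
A(\psi,\eta)+\int\varpi\eta=-\int_{\G_t}U\eta,\qquad
U_t=-\hat B_s,\quad\hat B=\Pi+\tfrac12U^2-\tfrac12V^2-Ub .
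\end{equation}
Here $\|\hat B\|_{H^{1/2}}\ls1$. Differentiating the first relation, we find
\begin{equation}\label{weak}
A(\psi_t,\eta)+A_Y(\psi,\eta)+\int\varpi R\cdot\na\eta=\int_{\G_t}\hat B_s\eta .
\end{equation}

Define $e$, $q$ and $\nu$ on $\G_t$ by
\[
e_s+e=\rho b,\quad e(0)=0,\qquad q=\psi_t+e,\qquad\nu=q_s=y\cdot n-e .
\]
Let $\chi\in\cV$ be harmonic with trace $q$. Let $h$ be its conjugate,
$\na h=i\na\chi$. Then $\pa_nh=\nu$ on $\G_t$ and $\pa_nh=0$ on $\G_b$. By \eqref{weak},
\[
\psi_t=\chi-\bar e+\psi^\sharp ,
\]
where $\bar e\in\cV$ has trace $e$, $\psi^\sharp\in H^1_0$, and
\begin{equation}\label{split}
A(\bar e,\eta)=A_Y(\psi,\eta),\qquad A(\psi^\sharp,\eta)=-\langle\varpi_t,\eta\rangle
\qquad\hbox{for all }\eta\in H^1_0 .
\end{equation}

\begin{lemma}\label{basic}
For every finite $l\ge2$,
\begin{gather*}
\|e\|_{H^1}+\|\na\bar e\|_{L^2\cap L^4}+\|\na\psi^\sharp\|_{L^l}+\|\na\chi\|_{L^2}
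+\|q\|_{\tH}+\|v_t\|_{L^2}+\|\na\Pi\|_{L^2}\ls1,\\
\|y\cdot\tau\|_{L^4+L^\infty(\G_t)}+\|y\|_{L^2+L^\infty(\Om_t)}\ls\dd .
\end{gather*}
Moreover, on $\G_t$,
\begin{equation}\label{nus}
\nu_s=\theta_{tt}-\fr,\qquad e_t=Y\times y+e^\flat,\qquad
\|\fr\|_{L^2}+\|e^\flat\|_{\tH}\ls\dd ,
\end{equation}
and $W$ is uniformly H\"older continuous in $(t,s)$.
\end{lemma}

\pf The bounds for $e$, $\bar e$ and $\psi^\sharp$ follow from \eqref{naY} and Lemma
\ref{ell}. Taking $\eta=\chi$ in \eqref{weak} bounds $\na\chi$, hence $q$ and $v_t$.
Then \eqref{euler} bounds $\na\Pi$.

By \eqref{frame}, $y\cdot\tau=x''\cos\om+\int_0^s(\theta_sq_s+\theta_se-\rho^2)$. Both
$\theta_s$ and $q$ lie in $H^{1/2}$. So $P_1(\theta_sq_s)\in L^1$, while
$(1-P_1)(\theta_sq_s)\in H^{-3/4}$ has a primitive in $H^{1/4}\subset L^4$. This bounds
$y\cdot\tau$ and $\fr=\theta_s\,y\cdot\tau+e_s$. On $\G_t$ it follows that
$y-(qn)_s\in L^2+L^\infty$. Since $\fM$ maps $\pa_sH^{1/2}$ into $L^2(ds\,dd)$, we obtain
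the bound for $y$ in $\Om_t$.

Next, $\rho b=Y\times Y_s$ gives $(\rho b)_t=2\rho\,y\cdot\tau+(Y\times y)_s$. As
$Y\times y=0$ at $s=0$,
\[
(\pa_s+1)e^\flat=2\rho\,y\cdot\tau-Y\times y,\qquad
Y\times y=(bq)_s-b_sq+be-V\,y\cdot\tau .
\]
The right side of the first equation is $-(bq)_s$ plus a function in $L^2+L^{4/3}$.
This bounds $e^\flat$. Finally, $W=U-b$ is H\"older in $s$, and we interpolate with the
bounds on $v_t$ and $b_t$.
\ef

\subsection{The dissipation equation}
Put
\begin{gather*}
\mathcal G=A_Y(\psi,\bar e)-\tfrac12A(\bar e,\bar e)-\tfrac14A_{YY}(\psi,\psi),\qquad
\cT=\int_{\Om_t}S_Y\na\chi\cdot\na\chi,\\
\mathcal E=\tfrac12A(\chi,\chi)+\tfrac\sigma2\|\rho\|^2_{L^2}+\mathcal G-\int_{\G_t}\hat Be .
\end{gather*}

\begin{proposition}\label{energy}
For almost every $t$ we have $\ \frac d{dt}\mathcal E+\beta_cF=\frac32\cT+O(\dd)$.
\end{proposition}

\pf We write $\equiv$ for equality up to $O(\dd)$. The discarded terms are bounded by
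H\"older's inequality, \eqref{naY} and Lemma \ref{basic}. For example, $A_Y(\bar e,\chi)$
is of type $L^4\times L^4\times L^2$. Condition \eqref{reg} gives the qualitative facts
that we need: $Y$ is Lipschitz, $\na y\in L^4+L^\infty$, $\chi\in H^2$, and
$\chi_t,\bar e_t\in H^1$.

\step{1: an identity for $\hat B$.} Apply \eqref{rellich} to $\psi$ and $y$. On $\G_t$ we
have $Y\times y=b\,y\cdot n-V\,y\cdot\tau$, and in $\Om_t$ we have
$y\cdot\na\psi=y\times v$. Using \eqref{green} with $\eta=Y\times y\in\cV$, we get
\begin{equation}\label{By}
\int_{\G_t}\hat B\,y\cdot n=\int_{\G_t}\Pi\,y\cdot n-\tfrac12A_y(\psi,\psi)
+A(\psi,Y\times y)+\int\varpi\,y\times R .
\end{equation}
This remains true at nearby times if $y$ is frozen at a time $t_0$. Differentiate with
$y$ frozen. The terms in which the derivative falls on $n$ are $O(\dd)$, so
\begin{equation}\label{Bt}
\begin{split}
\int_{\G_t}\hat B_t\,y\cdot n\equiv{}&\int_{\G_t}\Pi_t\,y\cdot n-\tfrac12A_{Yy}(\psi,\psi)
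-A_y(\psi,\psi_t)\\
&+A_Y(\psi,Y\times y)+A(\psi_t,Y\times y)+\langle\varpi_t,y\times R\rangle .
\end{split}
\end{equation}

\step{2: differentiation of \eqref{weak}.} Take for $\eta(t)\in\cV$ the harmonic function
in $\Om_t$ with the fixed trace $q(t_0)$. Then \eqref{weak} becomes
\[
A(\chi-\bar e,\eta)+A_Y(\psi,\eta)+\int\varpi R\cdot\na\eta+\int_{\G_t}\hat B\,\nu(t_0)=0 .
\]
Differentiate at $t_0$, where $\eta=\chi$. Since $\eta_t\in H^1_0$, the terms containing
$\eta_t$ add up to $-A(\psi^\sharp,\eta_t)=A_Y(\chi,\psi^\sharp)\equiv0$. Also
$A_Y(\chi-\bar e,\chi)\equiv A_Y(\psi_t,\chi)\equiv-\cT$, and
$A(\chi_t,\chi)=\frac12\frac d{dt}A(\chi,\chi)+\frac12\cT$. Because $\chi$ is harmonic,
\eqref{nus} gives $A(\bar e_t,\chi)\equiv A(Y\times y,\chi)$. Therefore
\[
\tfrac12\tfrac d{dt}A(\chi,\chi)-\tfrac32\cT-A(Y\times y,\chi)+A_y(\psi,\chi)
+\langle\varpi_t,R\cdot\na\chi\rangle+\int_{\G_t}\hat B_t(y\cdot n-e)\equiv0 .
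\]
Insert \eqref{Bt} and $\chi-\psi_t=\bar e-\psi^\sharp$. We obtain
\begin{equation}\label{sum}
\tfrac12\tfrac d{dt}A(\chi,\chi)+\int_{\G_t}\Pi_t\,y\cdot n-\int_{\G_t}\hat B_te+I_1+I_2
\equiv\tfrac32\cT ,
\end{equation}
where
\begin{align*}
I_1&=A_y(\psi,\bar e)+A_Y(\psi,Y\times y)-A(\bar e,Y\times y)-\tfrac12A_{Yy}(\psi,\psi),\\
I_2&=-A_y(\psi,\psi^\sharp)+A(\psi^\sharp,Y\times y)+\langle\varpi_t,R\cdot\na\chi+y\times R\rangle .
\end{align*}

\step{3: total derivatives.} By \eqref{split}, $A_Y(\psi,\bar e_t)-A(\bar e,\bar e_t)$
depends only on the trace of $\bar e_t$. By \eqref{nus} we may thus replace $\bar e_t$ by
$Y\times y$ in it. Hence $I_1\equiv\frac d{dt}\mathcal G$.

The formula for $Y\times y$ in Lemma \ref{basic} gives $\int\hat Be_t\equiv0$. So
$\int\hat B_te\equiv\frac d{dt}\int\hat Be$.

Finally, $\Pi_t=-\sigma\rho_s+g\im Y$ on $\G_t$, with $\im Y\in H^1$. Integrating by parts
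and using \eqref{frame} and \eqref{diss},
\[
\int_{\G_t}\Pi_t\,y\cdot n\equiv\beta_cF+\tfrac\sigma2\tfrac d{dt}\|\rho\|_{L^2}^2 .
\]

\step{4: the vorticity term.} It remains to show that $I_2\equiv0$. The function
$R\cdot\na\chi+y\times R$ vanishes on $\G_b$. On $\G_t$ it equals $-We$, which is bounded in
$\tH$. By \eqref{split}, we may therefore replace $\langle\varpi_t,\cdot\rangle$ by
$-A(\psi^\sharp,\cdot)$ in $I_2$. This gives
\[
I_2\equiv\int\big(S_y\na\psi-\na(y\cdot\na\psi)\big)\cdot\na\psi^\sharp
-\int\na(R\cdot\na\chi)\cdot\na\psi^\sharp .
\]
The field $S_y\na\psi-\na(y\cdot\na\psi)+\varpi y$ equals
$\dv(y\otimes\na\psi-\na\psi\otimes y)$, so it is divergence free. The first integral is
thus $-\int\varpi\,y\cdot\na\psi^\sharp\equiv0$.

For the second, note that $u=i\na\psi^\sharp$ is divergence free and tangent to the
boundary. The matrix $\na^2\chi$ is symmetric and trace free, so it anticommutes with $i$.
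Hence
\[
\int\na^2\chi\,R\cdot\na\psi^\sharp=-\int iR\cdot(u\cdot\na)\na\chi
=\int(u\cdot\na)(iR)\cdot\na\chi .
\]
So the second integral is $O(\int|\na\psi^\sharp||\na R||\na\chi|)$. This is bounded,
since $\na R\in L^p+L^\infty$ with $p>2$ and $\na\psi^\sharp\in L^l$ for all finite $l\ge2$.
\ef

\section{Local energy near the contact point}

In this section $\ep=\al/20$.

\subsection{The equation for $h$}
Put $Q=h-\sigma\theta_s+\frac12W^2$ on $\G_t$.

\begin{lemma}\label{Qlem}
If $\fg$ is supported in $[0,L]$ with $L\le r_0$, then
\[
\Big|\int Q_s\fg\Big|\ls L^{\al/2}\|\fg\|_{H^\ep},\qquad
\Big|\int(W^2)_t\,\fg\Big|\ls\dd\,L^\al\|\fg\|_{H^{1/2}(\R)} .
\]
\end{lemma}

In particular $Q$ is continuous. We fix the additive constant in $h$ by $Q(t,0)=0$. Taking
$\fg=1_{(0,s)}$ then gives
\begin{equation}\label{Qpt}
|Q(t,s)|\ls s^{1/2+\al/4}\qquad(s\le r_0).
\end{equation}

\pf Let $B=\Pi+\frac12|R|^2$, so that $\na B$ is bounded in $L^2(D_{8r_0})$. Equation
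\eqref{euler} reads $v_t+\na B=-R\cdot\na Y-(\curl R)\,iR$. For time-independent $\zeta$
supported in $D_{8r_0}$, differentiating $\int v\cdot\na\zeta=\int_{\G_t}V\zeta$ gives
\[
\int(v_t-v\cdot\na Y+v\dv Y)\cdot\na\zeta=\int_{\G_t}(y\cdot n-\rho b)\zeta .
\]
Let $Y_0=x'\tau_b$. The field $Y_0\cdot\na Y-Y_0\dv Y$ is divergence free. Its normal trace
is $\rho\,Y_0\cdot\tau$ on $\G_t$ and zero on the bottom. Combining these facts with
\eqref{Rsmall}, the function $\tilde Q=h+B$ satisfies
\begin{equation}\label{Qeq}
\int\na\tilde Q\cdot\na\zeta=\int G\cdot\na\zeta+\int_{\G_t}\big(\rho(Y-Y_0)\cdot\tau-e\big)\zeta,
\qquad|G|\ls r^\al(1+|\na Y|).
\end{equation}
On $\G_t$ we have $Q=\tilde Q-g\im Z$, and the gravity term is harmless.

Let $\fg\in H^1_0(0,L)$. Let $\zeta^*\in\cV$ be harmonic with trace $\fg$, and let $\zeta$ be
its conjugate, so that $\pa_n\zeta=\fg_s$ on $\G_t$. We normalize $\zeta$ to have mean zero on
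$D_{8r_0}\setminus D_{4r_0}$. Lemma \ref{weight} with $\varrho=r^{1+2\al}$ and radius $16r_0$
gives $\|r^\al d^{1/2}\na\zeta\|_{L^2}\ls L^\al\|\fg\|_{L^2}$. By H\"older's inequality,
\[
\|r^\al d^{(1-\ep)/2}\na\zeta\|_{L^2(D_{8r_0})}\ls
N:=(L^\al\|\fg\|_{L^2})^{1-\ep}\|\fg\|_{H^{1/2}}^\ep .
\]
The weighted trace inequality gives $\|s^\al\zeta\|_{L^2(0,8r_0)}\ls N$ as well. On
$D_{8r_0}\setminus D_{4r_0}$, where $\zeta^*$ has zero boundary values, Caccioppoli's
inequality and Lemma \ref{weight} give $\|\zeta\|_{H^1}\ls N$.

Now use $\zeta$, cut off in that annulus, in \eqref{Qeq}. The left side is
$\int\tilde Q\fg_s+O(N)$. The right side is $O(N)$, because \eqref{naY} shows that
$r^{-\al}d^{(\ep-1)/2}G$ is bounded in $L^2$. So $|\int Q\fg_s|\ls N$, and real interpolation
gives the first claim.

For the second, \eqref{frame} and \eqref{green} give $W_t=-B_s-y\cdot\tau$. Since
$R\in W^{1,p}$ vanishes at $X_c$, we have $\|W\fg\|_{\tH}\ls L^\al\|\fg\|_{H^{1/2}}$. To see
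this, extend $\fg$ to an element of $\cV$ supported in $D_{2L}$ and multiply by $R$.
\ef

\subsection{The Morawetz estimate}

\begin{proposition}\label{mor}
For $\de\le r_0$ we have $\displaystyle\int_0^T\!\!\int_{D_\de}d\,|\na\chi|^2\ls\de^{3/2+c}$.
\end{proposition}

\pf We may assume that $\de$ is small. Outside $[0,T]$, extend $q$ by zero and the other
unknowns by constants. A subscript $\la=K^{3/2}$ denotes the Littlewood--Paley projection on
time frequencies of size $\la$, with one exception: $\chi_\la(t)\in\cV$ is the harmonic
function in $\Om_t$ with trace $q_\la(t)$, and $h_\la$ is its conjugate.

We split $\chi$ into a low-pass part at $K\sim\de^{-2/5}$, dyadic parts with
$\de^{-2/5}\ls K\ls\de^{-2}$, and a high-pass part at $K\sim\de^{-2}$. There are
$O(\log\frac1\de)$ parts, so it is enough to treat each one.

Let $\cI=[K^{-4/3},T-K^{-4/3}]$. The times outside $\cI$ contribute at most
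$\de K^{-4/3}\ls\de^{23/15}$. For $t\in\cI$, the values outside $[0,T]$ contribute
$O(K^{-N})$ for every $N$, and we omit them. We write $\dd_\la\ge1$ for an average of $\dd$ at
time scale $1/\la$. It is bounded in $L^2(0,T)$.

\step{1: the filtered equation.} By \eqref{hold}, the operators $q\mapsto h|_{\G_t}$ at times
$t$ and $t'$ differ by $O(|t-t'|^{2/3})$, as maps from $\tH$ to $H^{1/2}(0,r_0)$ modulo
constants. So, with a suitable additive constant in $h_\la$,
\begin{equation}\label{filt}
h_\la=\sigma\pa_s\theta_\la+Q_\la-\tfrac12(W^2)_\la+f,\qquad\|f\|_{H^{1/2}(0,r_0)}\ls K^{-1}.
\end{equation}
We have $\|\theta_\la\|_{L^2}\ls\la^{-1}$ and $\|\theta_\la\|_{H^{3/2}}\ls1$, and each time
derivative costs a factor $\la$. By \eqref{nus} and interpolation,
\begin{equation}\label{nula}
\|\pa_s\nu_\la\|_{L^2}\ls\la,\qquad\|\nu_\la\|_{L^2}\ls K^{1/2}.
\end{equation}

Cut $(0,r_0)$ into intervals $J$ of length about $1/K$, each carrying a bump $\varphi_J$ of
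height one. The trace inequality bounds $\|h_\la\|^2_{L^2(J)}$ by
$K|\int h_\la\varphi_J|^2$ plus $K^{-1}$ times the Dirichlet integral near $J$. We compute
$\int h_\la\varphi_J$ from \eqref{filt}. Note that $(W^2)_\la$ is $\la^{-1}$ times an average of
$(W^2)_t$. By Lemma \ref{Qlem}, for any weight $\tilde w$ which is comparable to a constant at
scale $1/K$,
\begin{equation}\label{cell}
\int_0^{r_0}\tilde wh_\la^2\ls K^{-1}\!\int_{D_{2r_0}}\!\tilde w|\na h_\la|^2
+\int_0^{r_0}\tilde w\big(K^2\theta_\la^2+s^{1+\al/2}\big)+K^{-2}\dd_\la^2\sup\tilde w .
\end{equation}
The bounds \eqref{nula} hold also for the low-pass part. The bound
$\|\theta_\la\|_{L^2}\ls\la^{-1}$, \eqref{filt} and \eqref{cell} hold also for the high-pass part.

\step{2: the multiplier.} Consider a dyadic part. With a large constant $C_*$, put
\[
\gamma=1-\ep/2,\quad L=K^{-1/2+\ep},\quad\de_*=C_*/K,\quad w(r)=(\de_*+r)^{-\gamma},\quad
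w_1=\frac{rw}{\de_*+r}.
\]
Let $m(s)=sw(s)\varphi(s/L)$, where $\varphi=1$ on $[0,1]$ and $\varphi=0$ beyond $2$. Then
$m'\ge(1-\gamma)w$ on $(0,L)$, and $|m|\ls L^{1-\gamma}$. We claim that
\begin{equation}\label{X}
\mathcal X:=\int_\cI\Big(\int_{D_L}w|\na h_\la|^2+\int_0^Lw\rho_\la^2\Big)dt\ls L^{-\gamma}.
\end{equation}
We drop the subscript $\la$ in this step, and start from
\begin{equation}\label{id}
\int\nu\,(mh_s+m'h)\,ds=-\int m\nu_sh\,ds .
\end{equation}

\emph{The left side.} Place the origin at $X_c$. Let $\tilde r$ be a Lipschitz function
comparable to $r$ and equal to $s$ on $\G_t$. Define a vector field as follows. In the inner
half of $\cC$, push forward by $\Phi$ the holomorphic field $z(\de_*+z)^{-\gamma}$, $z=s-id$.
Outside $\Phi(\cC)$, take the radial field of length $rw(r)$. Glue the two by a cut-off in
$d/s$, and multiply by $\varphi(\tilde r/L)$.

The resulting field $G$ equals $m\tau$ on $\G_t$ and is tangent to $\G_b$. Holomorphic fields
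have $S=0$. For $r\le\de_*$, both of our fields are dilations up to a gradient $O(w_1)$. So
\eqref{aphi} gives
\[
|S_G|\ls wr^{1/2}+w_1d/r+L^{-\gamma}.
\]
By \eqref{rellich} and Green's formula, the left side of \eqref{id} equals
\[
\tfrac12\int S_G\na h\cdot\na h+\int m'(\tilde r)|\na h|^2+\int h\,\na(m'(\tilde r))\cdot\na h .
\]
Here $|\na(m'(\tilde r))|\ls w_1/r$. By the Cauchy--Schwarz inequality and Lemma \ref{weight}
with $\varrho=w_1$, this is at least
\begin{equation}\label{lhs}
c\int_{D_L}w|\na h|^2-C\int_0^{r_0}\frac{wh^2}{\de_*+s}\,ds-CL^{-\gamma},
\end{equation}
with $c$ and $C$ independent of $C_*$.

We bound the middle term by \eqref{cell}. For the term in $\theta$ we use Plancherel's theorem
in time,
\begin{equation}\label{planch}
K^2\int_\R\!\int\tilde w\theta_\la^2\ls K^{-1}\int_\R\!\int\tilde w\rho_\la^2,\qquad
\int_{\R\setminus\cI}\|\rho_\la\|_{L^2}^2dt\ls K^{-4/3}.
\end{equation}
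The time integral of the middle term is then $O(C_*^{-1}\mathcal X+L^{-\gamma})$.

\emph{The right side.} By \eqref{nus} it equals $-\int m\theta_{tt}h+O(\dd_\la)$, and we
insert \eqref{filt}. Integration by parts in $t$ and then in $s$ gives
\[
-\sigma\int_\cI\!\int m\theta_{tt}\theta_s=-\frac\sigma2\int_\cI\!\int m'\rho^2+O(1).
\]
For the other three terms we use Step 1, Lemma \ref{Qlem} and \eqref{Qpt}:
\begin{align*}
\Big|\int m\theta_{tt}f\Big|&\ls L^{1-\gamma}\la\,L^{1/4}\|f\|_{L^4}\ls L^{1-\gamma+1/4}K^{1/2},\\
\Big|\int m\theta_{tt}(W^2)_\la\Big|&\ls\la^{-1}\dd_\la L^\al\|m\theta_{tt}\|_{H^{1/2}}
\ls\dd_\la L^{1-\gamma+\al}K^{1/2},\\
\Big|\int m\theta_{tt}Q\Big|&\ls\Big|\int Q_sm\nu\Big|+\Big|\int Qm'\nu\Big|+\dd_\la
\ls L^{1-\gamma+\al/4}K^{1/2+\ep}+\dd_\la .
\end{align*}
Since $L^{1+\al/4}K^{1/2+\ep}\le1$, all three are $O(\dd_\la L^{-\gamma})$. Thus
$\mathcal X\ls C_*^{-1}\mathcal X+L^{-\gamma}$, and \eqref{X} follows for large $C_*$.

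Consequently, for $1/K\le\de'\le2r_0$,
\begin{equation}\label{locen}
\int_\cI\!\int_{D_{\de'}}|\na h_\la|^2+\int_\R\!\int_0^{\de'}\rho_\la^2\ls\de'K^{1/2-\ep/2}.
\end{equation}
For $\de'\ge L$ this is trivial.

\step{3: the case $K\ge1/\de$.} Lemma \ref{weight} with $\varrho=\min(r/\de,\de/r)$ gives
\[
\int_{D_\de}d\,|\na h_\la|^2\ls\int_0^{r_0}\min(1,\de^2/s^2)\,h_\la^2\,ds+\de^2 .
\]
By \eqref{cell}, \eqref{planch} and \eqref{locen}, the integral of this over $\cI$ is
$O(\de K^{-1/2-\ep/2}+\de^2)=O(\de^{3/2+\ep/2})$. For the high-pass part, \eqref{cell} alone
gives $O(K^{-1}+\de^2)=O(\de^2)$.

\step{4: the case $K\le1/\de$.} We have
$\int_{D_\de}d|\na\chi_\la|^2\ls\de^2\|\na\chi_\la\|^2_{L^4(D_{1/K})}$. By \eqref{loc4} and
interpolation,
\[
\|\na\chi_\la\|^2_{L^4(D_{1/K})}\ls K\int_{D_{C/K}}|\na\chi_\la|^2
+K^{-2}\|\pa_s\nu_\la\|^2_{L^2(0,4/K)} .
\]
Now $\pa_s\nu_\la=\pa_t\rho_\la-\fr_\la$. By \eqref{locen} and Bernstein's inequality in time,
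this part contributes $O(\de^2K^{1/2-\ep/2})=O(\de^{3/2+\ep/2})$. For the low-pass part,
\eqref{loc4} with $L=r_0$ and \eqref{nula} give $O(\de^2K)=O(\de^{8/5})$.
\ef

We shall use this result in the following form. Put
$\Sigma_\de(t)^2=\int_0^\de q^2+\de^{-1}\int_{D_\de}\chi^2$. As $\chi$ vanishes on the bottom,
the weighted trace and Poincar\'e inequalities give
$\Sigma_\de^2\ls\de^{\ep'}\int_{D_{2\de}}d^{1-\ep'}|\na\chi|^2$ for each $0<\ep'\le1$. Taking
$\ep'=1$ gives $\Sigma_\de^2\ls\de$. Taking $\ep'$ small, H\"older's inequality and
Proposition \ref{mor} give $\int_0^T\Sigma_\de^2\ls\de^{3/2+c}$. A geometric mean of the two
bounds yields
\begin{equation}\label{Sig}
\int_0^T\Sigma_\de^2\,dt\ls T^c\de^{3/2+c}.
\end{equation}

\section{A priori estimates}

\subsection{The cubic term}

\begin{proposition}\label{cubic}
We have $\big|\int_0^T\cT\,dt\big|\ls T^c$.
\end{proposition}

\pf By \eqref{rellich}, $\cT[G]=\int S_G\na\chi\cdot\na\chi$ depends only on $G|_{\G_t}$, for
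$G$ tangent to $\G_b$. The Lipschitz field $G_0=x'\tau_b\varphi_c$ contributes $O(1)$. On $\G_t$
write $Y-G_0=\Xi\tau$, with $\Xi$ complex. Then
\[
\Xi_s=i\rho+\Xi^\flat,\qquad\Xi^\flat=-i\theta_s\Xi-\bar\tau\,\pa_sG_0,\qquad
|\Xi|\ls\min(s^{1/2},1).
\]

Take a partition of unity $\sum\varphi_\de=1$ on $\R_+$, over dyadic $\de\le\de_0$, with $\de_0$
small and fixed. Here $\varphi_\de$ is supported in $s\sim\de$, except that $\varphi_{\de_0}$ is
supported in $s\ge\de_0/2$. We fix $\de$ and set $f=\varphi_\de\Xi$, so that $|f|\ls\de^{1/2}$ and
$\|f_s\|_{L^2}\ls1$.

Choose cut-offs $\tilde\varphi$ and $\Theta$ of the same kind, each equal to $1$ on a
neighbourhood of size $\sim\de$ of the support of the previous one. A \emph{box} is a rectangle
in $\cC$ of height $\sim\de$ over such a neighbourhood. Put $\tilde q=\tilde\varphi q$, so that
$\|\tilde q\|_{H^{1/2}}\ls1$. Put $\Sigma=\Sigma_{C\de}+\de^{3/2}$ if $\de<\de_0$, and $\Sigma=1$
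if $\de=\de_0$.

\step{1: reduction to a flat form.} We claim that
\begin{equation}\label{flat}
\cT[f\tau]=-4\im\int_\R f\,(\mathbb P_-\tilde q_s)^2ds
+O\big(\de^{-3/2}\Sigma^2\log\tfrac1\de+\de^{1/2}\big).
\end{equation}
By \eqref{Sig}, the errors add up to $O(T^c)$ after integration in time.

In the chart, extend $f$ by $\tilde f=\varphi(Cd/\de)\fM f$, which is supported in a box. Suppose
first that $\de<\de_0$. Then $\na\tilde f$ is bounded in $L^4$ and in $L^\infty_dL^2_s$, and
$|\na\tilde f|\ls d^{-1/2}$. With $u=\chi\circ\Phi$, \eqref{aphi} gives
\[
\cT[f\tau]=\int S_{\tilde f}\na u\cdot\na u\,ds\,dd+O(\de^{1/2}).
\]

By \eqref{aphi} and interior estimates, $\Delta u=-\dv((a_\Phi-I)\na u)$ is bounded in $L^2$ on a
larger box. There we write $u=u_1+u_2+u_3$:
\begin{itemize}
\item[-] $u_1$ is the Poisson extension of $\tilde q$ to the half-plane. It satisfies
$\|\na u_1(\cdot,d)\|_{L^2}\ls\min(\Sigma/d,d^{-1/2})$.
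\item[-] $u_2\in H^2\cap H^1_0$ solves $\Delta u_2=\Delta u$. It satisfies
$\|\na u_2\|_{L^4}\ls\de^{1/2}$ and $\|u_2\|_{L^2}\ls\de^2$.
\item[-] $u_3$ is harmonic and vanishes for $d=0$. On the support of $\tilde f$ we thus have
$|\na u_3|\ls\de^{-2}\|u_3\|_{L^2}\ls\de^{-3/2}\Sigma$.
\end{itemize}
The terms containing $u_2$ are $O(\de^{1/2})$. The remaining terms containing $u_3$ are bounded by
\[
\de^{-3/2}\Sigma\int_0^\de\min(\Sigma/d,d^{-1/2})\,dd+\de^{-3/2}\Sigma^2 .
\]
For $\de=\de_0$ all these terms are $O(1)$, because $\na\tilde f\in L^4+L^\infty$ and
$\na u_2,\na u_3\in L^2\cap L^4$. Finally, Rellich's identity in the half-plane turns
$\int S_{\tilde f}\na u_1\cdot\na u_1$ into the main term of \eqref{flat}.

\step{2: frequency decomposition.} It remains to sum over $\de$ and $j\le k$ the time integrals of
\[
I_{kj}=\int H_1H_2H_3\,ds,\qquad H_1=P_{\sim k}f,\quad H_2=\mathbb P_-P_k\tilde q_s,\quad
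H_3=\mathbb P_-P_j\tilde q_s .
\]
Only frequencies of $f$ of size $k$ occur, because the frequencies of $H_2$ and $H_3$ have the same
sign. Bernstein's inequality gives
\begin{equation}\label{triv}
|I_{kj}|\ls j^{3/2}\|P_k\tilde q\|_{L^2}\|P_j\tilde q\|_{L^2}\ls jk^{-1/2}.
\end{equation}
Fix a small $\ep_1>0$. There are three ranges.

(a) $j\le k^{\ep_1}/\de$. We use $\|P_k\tilde q\|_{L^2}\ls\min(\Sigma,k^{-1/2})$ and split the sum at
$k=\de^{-4}$. The sum over $j$ and $k$ is $O(\de^{-3/2-7\ep_1}\Sigma(\Sigma+\de^2))$. By \eqref{Sig},
the total contribution is $O(T^c)$ if $\ep_1$ is small.

(b) $k^{\ep_1}/\de<j\le k^{2/5}$. Then $k\ge1/\de$, and by \eqref{triv} the sum is $O(\de^{1/10})$ at
each time.

(c) $j>\max(k^{\ep_1}/\de,k^{2/5})$. We shall remove from $I_{kj}$ a term whose sum over $j$ and $k$ is
$O(\de^{1/4})$ at each time. The rest still obeys the last bound in \eqref{triv}, and we shall show
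that its time integral is
\begin{equation}\label{goal}
O(k^{-c}).
\end{equation}
A geometric mean with the bound $Tk^{1/2}$ gives $O(T^ck^{-c})$. For each $k$ there are $O(\log^2k)$
pairs $(j,\de)$. So \eqref{goal} will finish the proof.

\smallskip
From now on we are in range (c), $k$ is large, and $l$ stands for $k$ or $j$. We call
\emph{negligible} an error which is $O(k^{-N})$ for every $N$. Since $\de l\ge k^{\ep_1}$, an operator
localized at frequency $l$ has negligible effect at distance $\sim\de$.

Put $\ell=k^{-3/4}$. By \eqref{triv}, we may discard the times within $2\ell$ of $0$ and $T$, at cost
$O(k^{-1/4})$. Let $\hat\theta_l$ be $\tilde P_l(\Theta\theta)$ multiplied by a time cut-off supported
in $(0,T)$ and equal to $1$ on $[\ell/2,T-\ell/2]$.

\step{3: the equation away from the corner.} Let $J$ be a neighbourhood of size $\sim\de$ of
$\operatorname{supp}\tilde\varphi$, well inside $\{\Theta=1\}$. For $\ell/2\le t\le T-\ell/2$ we claim
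that
\begin{equation}\label{model}
\big\|\pa_t^2\hat\theta_l+\sigma|D|^3\hat\theta_l
+\pa_s\tilde P_l\big(2W\Theta\rho+W^2\Theta\theta_s\big)\big\|_{L^2(J)}\ls l^{1-\al}\dd .
\end{equation}
The normal traces of $v_t$ and $R\cdot\na v$ on $\G_t$ are $y\cdot n+W\rho$ and $W(\rho+W\theta_s)$.
Their divergences add up to $-2\det\na v$. So for $\zeta$ supported in a box, \eqref{euler} gives
\begin{equation}\label{Pi}
-\int\na\Pi\cdot\na\zeta=\int_{\G_t}(y\cdot n+2W\rho+W^2\theta_s)\zeta+2\int\zeta\det\na v .
\end{equation}
Take for $\zeta$ the function $l^{-1}e^{-d|D|}\pa_s\tilde P_l\fg$ in the chart, cut off at distance
$\sim\de$ from $J$. Here $\fg$ is supported in $J$ and $\|\fg\|_{L^2}=1$. By \eqref{aphi}, the left side
of \eqref{Pi} equals
\[
-\int\Pi\,|D|\zeta\,ds+O(\|d\na\zeta\|_{L^2})=\sigma\int\Theta\theta_s|D|\zeta\,ds+O(l^{-1/2}).
\]
In view of \eqref{frame}, the claim follows once we show that $\int\zeta\det\na v=O(l^{-\al})$.

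For this we show that in the box
\begin{equation}\label{vdec}
v\circ\Phi=v^\flat+v^\natural,\qquad|\na^av^\flat|\ls\de^{\al-a}\ \ (a\ge1),\qquad
\|\na v^\natural\|_{L^4}\ls1 .
\end{equation}
If $\de=\de_0$, boundary $W^{2,4}$ estimates for $\psi$ allow $v^\flat=0$. Otherwise, let $\tilde\psi$ be
the stream function of $v-x'\tau_b$, read in the chart and normalized to vanish at a point of the box.
By \eqref{Rsmall}, $|\na\tilde\psi|\ls\de^\al$. By \eqref{aphi} and interior estimates,
$\Delta\tilde\psi$ is bounded in $L^4$. On $d=0$ we have $\tilde\psi_s=\im\Xi$, which is $O(\de^{1/2})$
and has derivative bounded in $L^2$.

Hence $\tilde\psi=\psi_1+\psi_2$, where $\|\na^2\psi_1\|_{L^4}\ls1$ and $\psi_2$ is harmonic and constant
on $d=0$. By reflection, $|\na^{a+1}\psi_2|\ls\de^{\al-a}$. Let $v^\flat$ be the velocity computed from
$\psi_2$, with $\na\Phi$ frozen at one point of the box. Then \eqref{vdec} follows from \eqref{aphi}.

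Now expand $\det\na v$. The part quadratic in $v^\flat$ gives a negligible term, by integration by parts
in $s$. The part quadratic in $v^\natural$ gives $O(\|\zeta\|_{L^2})=O(l^{-1/2})$. The mixed part gives
\[
O(\de^{\al-1}\|\zeta\|_{L^{4/3}})=O(\de^\al(\de l)^{-3/4})=O(l^{-\al}).
\]
This proves \eqref{model}.

\step{4: absence of resonances.} By the formula for $\Xi_s$ and \eqref{nus}, up to negligible errors,
\begin{equation}\label{H}
\begin{split}
H_1&=P_{\sim k}\big[\varphi_\de\,\pa_s^{-1}\big(i\pa_t\hat\theta_k+\tilde P_k(\Theta\Xi^\flat)\big)\big],\\
H_2&=\mathbb P_-P_k\pa_s\big[\tilde\varphi\,\pa_s^{-2}\big(\pa_t^2\hat\theta_k-\tilde P_k(\Theta\fr)\big)\big],
\end{split}
\end{equation}
and $H_3$ is given by the second formula with $j$ in place of $k$.

Since $\theta_s\in H^{1/2}$, we have $\|\Theta\Xi^\flat\|_{H^{1/2}}\ls\de^{1/4}$. The term with
$\Xi^\flat$ contributes at most
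\[
\sum_{j\le k}\frac jk\,\|\tilde P_k(\Theta\Xi^\flat)\|_{H^{1/2}}\|P_k\tilde q\|_{H^{1/2}}
\|P_j\tilde q\|_{H^{1/2}}\ls\de^{1/4}.
\]
This is the term that we remove from $H_1$.

Take a smooth partition of unity $\varphi_\fQ$ in $(t,s)$, with rectangles $\fQ$ of duration $\sim\ell$ and
of length a small multiple of $\min(\de,k^{-1/4})$. Only the rectangles near
$\operatorname{supp}\varphi_\de$ matter. Let $W_0$ be the value of $W$ at the centre of $\fQ$. By Lemma
\ref{basic}, $|W-W_0|\ls k^{-c}$ near $\fQ$. So \eqref{model} gives
\begin{equation}\label{boost}
\big\|\big((\pa_t+W_0\pa_s)^2+\sigma|D|^3\big)\hat\theta_l\big\|_{L^2(2\fQ)}\ls l\,k^{-c}b_\fQ,
\qquad\sum_\fQ b_\fQ^2\ls1 .
\end{equation}
We take $b_\fQ$ large enough to dominate also the $L^2_{t,s}$ norms near $\fQ$ of $\rho$, $\fr$ and
$k^{-1/2}H_2$, with rapidly decreasing weights.

Let $(\la,\xi)$ now be the variables dual to $(t,s)$. Put $\la'=\la+W_0\xi$,
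$\Lambda=\sqrt\sigma|\xi|^{3/2}$ and $\mu=c_2k^{1/2}j$, with $c_2$ small. Let $\beta$ be a bump equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. Define a Fourier multiplier $\mathsf C$ by
\[
1-\mathsf C=\Big(1-\beta\big(\tfrac{\la'-\Lambda}\mu\big)\Big)\Big(1-\beta\big(\tfrac{\la'+\Lambda}\mu\big)\Big).
\]
It is bounded on $L^\infty_tL^2_s$, because each factor $\beta$ is an average in time of a unitary group. On the
support of $1-\mathsf C$ we have $|\la'^2-\Lambda^2|\gtrsim\mu\max(|\la'|,\Lambda)$. So there, for $|\xi|\sim l$,
\begin{equation}\label{symb}
\frac{|\la|}{|\la'^2-\Lambda^2|}\ls\frac1\mu,\qquad
\frac{\la^2}{|\la'^2-\Lambda^2|}\ls1+\frac{l^{3/2}}\mu .
\end{equation}
All these symbols are smooth at scale $\mu$ in $\la$ and at scale $j$ in $\xi$. The sides of $\fQ$ exceed $1/\mu$
and $1/j$ by a positive power of $k$. Hence the corresponding operators are local on the scale of $\fQ$. Their
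errors are negligible and decay rapidly away from $\fQ$, so they can be summed over $\fQ$.

Let $H_i^c$ be obtained from \eqref{H} by replacing $\hat\theta_l$ by $\mathsf C\hat\theta_l$ and dropping $\fr$
and $\Xi^\flat$. Put $H_i^n=H_i-H_i^c$. By \eqref{boost} and \eqref{symb}, in $L^2(\fQ)$,
\[
\|H_1^n\|\ls k^{-c}\mu^{-1}b_\fQ,\qquad\|H_2^n\|\ls k^{3/2-c}\mu^{-1}b_\fQ,\qquad\|H_3^n\|\ls k^{-c}b_\fQ .
\]
By Bernstein's inequality, the last bound holds in $L^2_tL^\infty_s$ with an extra factor $j^{1/2}$. Moreover,
\[
\|H_1^c\|_{L^2(\fQ)}\ls\frac{b_\fQ}k,\quad\|H_1^c\|_{L^\infty_tL^2_s}\ls\frac1k,\quad
\|H_2\|_{L^2(\fQ)}+\|H_2^c\|_{L^2(\fQ)}\ls k^{1/2}b_\fQ,\quad\|H_3\|_{L^\infty}\ls j .
\]
We write
\[
H_1H_2H_3=H_1^nH_2H_3+H_1^cH_2^nH_3+H_1^cH_2^cH_3^n+H_1^cH_2^cH_3^c .
\]
Against $\varphi_\fQ$, each of the first three terms has integral $O(k^{-c}b_\fQ^2)$.

The last term is negligible. Indeed, up to negligible errors, the cut-offs shift $\xi$ by $o(j)$ and $\la$ by
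$O(k^{4/5})$. So the three frequencies would have to satisfy
\[
\xi_1+\xi_2+\xi_3=o(j),\qquad\la_1'+\la_2'+\la_3'=o(k^{1/2}j),\qquad
\big||\la_i'|-\Lambda(\xi_i)\big|\le3\mu ,
\]
with $-\xi_2\sim k$ and $-\xi_3\sim j$. But
\[
(a+a')^{3/2}-a^{3/2}-a'^{3/2}\ge\tfrac12a^{1/2}a'\qquad\hbox{for }a\ge a'>0 .
\]
Hence $\Lambda(\xi_1)-\Lambda(\xi_2)-\Lambda(\xi_3)\gtrsim k^{1/2}j$, and the conditions are incompatible when
$c_2$ is small. Summing over $\fQ$ proves \eqref{goal}.
\ef

\subsection{Energy estimates}

We now prove Theorem \ref{main}. In this subsection, $C$ denotes constants which depend on $c_0$, $M_0$ and the
physical parameters, but not on $M$. Constants $C_M$ may depend on $M$. Assume \eqref{boot}, and consider the
lower-order norm
\[
E_l=\|\theta\|_{H^{4/3}}+\|\im Z\|_{L^2}+\|V\|_{H^{5/6}}+\|v\|_{L^2}+\|\varpi\|_{L^2\cap L^\infty}.
\]
The last term is conserved. By \eqref{frame} and Lemma \ref{basic}, the functions $\theta_t$, $\im Y$ and $v_t$ are
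bounded by $C_M$ in $L^2$, and $V_t$ in $H^{-1/2}$. Interpolation gives $E_l(t)\le C+C_MT^c$. So $E_l\le C$ for
small $T$.

By Lemma \ref{ell}, $v$ is then bounded by $C$ in $H^1\cap L^\infty$. By \eqref{frame}, $Y$ is bounded by $C$ in
$L^\infty$, and $\rho$ in $H^{-1/6}$. It follows that
\[
\|\na Y\|_{L^2+L^\infty}+\|e\|_{\tH}+\|\na\bar e\|_{L^2}+\|\hat B\|_{L^2}+\|\hat B+\sigma\theta_s\|_{H^{1/2}}\le C .
\]
Hence $|\mathcal G|+|\int\hat Be|\le C$. Also $\mathcal E(0)\le C$, by Lemma \ref{basic} at $t=0$. Propositions
\ref{energy} and \ref{cubic}, applied on $[0,t]$, now give
\[
\|\na\chi(t)\|^2_{L^2}+\|\rho(t)\|^2_{L^2}+\int_0^tF\le C+C_MT^c\le C
\]
for small $T$.

The relation $V_s=\rho-b\theta_s$ bounds $V$ in $H^1$. Equation \eqref{weak} bounds $\hat B_s$ in the dual of $\tH$.
Together with the $L^2$ bound, this bounds $\hat B$, and therefore $\theta_s$, in $H^{1/2}$. We have shown that
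\eqref{boot} implies
\[
\sup_{[0,T]}E+\int_0^TF\,dt\le C_0
\]
whenever $T\le T_1(M)$, with $C_0\ge M_0$ independent of $M$.

Take $M=2C_0$ and $T_0=T_1(M)$. For a regular solution $E$ is continuous in time, so a continuity argument removes
the assumption \eqref{boot}. The admissibility of $\Om_t$ was obtained in Section 3.3. This proves Theorem
\ref{main}.
\ef

\end{document}
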